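\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ainf}{A_\infty}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Weff}{\mathcal W_{\text{eff}}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arsinh}{arsinh}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Open topological string amplitudes of type A and D in closed form}
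\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The disk amplitudes of a topological Landau-Ginzburg brane are encoded in a cyclic minimal model of its off-shell algebra. We give a closed formula for such a model, strictly unital and including all bulk deformations, for every matrix factorisation of $x^n$ and of $x^m-xy^2+z^2$. For $x^n$ the formula yields all cyclic minimal models, and it proves the expression for the effective superpotential conjectured by Herbst, Lazaroiu and Lerche. We also show that R-charge conservation determines the model up to isomorphism and normalisation.
\end{abstract}

\section{Introduction}

At tree level, an open topological string theory is a cyclic, unital and minimal $\Ainf$-algebra \cite{HLL1,Costello}. Its products and its pairing give the disk amplitudes, whose generating function is the effective superpotential $\Weff$. For a brane in a Landau-Ginzburg model, described by a matrix factorisation $D$, this algebra is a minimal model of the DG algebra $\End(D)$. The pairing is the topological metric $\langle\,\cdot\,,\,\cdot\,\rangle_{\text{LG}}$ of \cite{KL,HL}.

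Since this metric is cyclic only on cohomology, the usual transfer of products does not produce the amplitudes. Carqueville \cite{C} overcame the difficulty with the non-commutative symplectic geometry of \cite{KS}. His algorithm constructs all cyclic minimal models by three recursions, which compute a cyclic cocycle, an arbitrary minimal model, and Darboux coordinates on the latter. It is run for one brane at a time and up to a chosen order.

Several parts of this construction have since been improved. Shklyarov \cite{Shk} found a residue formula for the cocycle, and the Darboux theorem has been made unital \cite{AT} and analytic \cite{vG}. Bulk deformations can be carried to cohomology by homological perturbation \cite{CK}, and Murfet \cite{Murfet} gave Feynman rules for finite-dimensional models without regard to cyclicity. For one distinguished brane, the stabilised residue field, Tu \cite{Tu} expressed a cyclic minimal model as a sum over Kontsevich's graph integrals. For a general brane the amplitudes are still the output of a recursion.

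Yet a closed answer has long been expected for $x^n$. In 2004 Herbst, Lazaroiu and Lerche \cite{HLL2} conjectured, on the basis of examples, that
\begin{equation}\label{HLL}
\Weff=-\Res\big(W\log\det J\big)\,,
\end{equation}
where $W$ is the bulk-deformed potential and $J$ is the linearly deformed factor of $D$. They noted that this is the potential of a matrix model. The conjecture is supported by Massey product computations \cite{KO} and by worldsheet perturbation theory \cite{GJ}. We know of no proof of it, and of no formula for the remaining amplitudes, which involve even boundary states or are lost in symmetrisation.

\vspace{0.2cm}

In this paper we replace the algorithm by a single formula for the two infinite series
\begin{equation}\label{AD}
W_{\text A}=s^n+\sum_{j<n}t_js^j\,,\qquad
W_{\text D}=x^m-xy^2+z^2+\sum_{j<m}t_{2j}x^j+\lambda y\,,
\end{equation}
where $t_j$ and $\lambda$ are the bulk moduli. Theorem~\ref{main} states that the polynomial~\eqref{S} in non-commuting variables generates all amplitudes of every brane, including arbitrary superpositions and the spinor branes of the D series. The model is strictly unital, and its metric does not depend on the bulk moduli. Formula~\eqref{HLL} is a special case (Corollary~\ref{corHLL}). If $W_{\text A}$ is replaced by a power series, one obtains \emph{every} cyclic minimal model of type A (Theorem~\ref{all}).

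The construction draws on several known ideas. For the smallest brane of type A it gives the Moore algebra of \cite{Lazarev}. Larger branes are twisted complexes over this algebra. We reduce them by cyclic homotopy transfer \cite{Kajiura,Lazaroiu}, which can be summed exactly on the slice of Mirkovi\'c and Vybornov \cite{MV}. The D series is treated as a $\Z_2$-orbifold of the A series, cf.~\cite{BG}. Its spinor branes are only summands of twisted complexes, and for them we construct Darboux coordinates on the space of odd square roots of $W$. This step is modelled on the Adler-Kostant-Symes scheme \cite{Adler} and on the global Darboux coordinates of Hermitian symmetric spaces \cite{DL}.

In section~\ref{algebra} we construct a family of cyclic $\Ainf$-algebras. In section~\ref{LG} we prove a uniqueness result for general Landau-Ginzburg models, identify our algebras with the branes of~\eqref{AD}, and compute effective superpotentials.

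\section[Cyclic algebras]{Cyclic $\boldsymbol{A_\infty}$-algebras}\label{algebra}

\subsection{Potentials}

We use the language of \cite{KS,C}. Vector spaces are $\Z_2$-graded and $[\,\cdot\,,\,\cdot\,]$ is the graded commutator, while ``commute'' and ``anticommute'' are meant literally. The bulk moduli, collectively written $t$, are even and central.

Let $B$ be the completed free algebra over $\C[[t]]$ on coordinates $\phi^a$ of $H[1]$. An $\Ainf$-structure on $H$ is an odd derivation $Q$ of $B$ with $Q^2=0$. Constant terms in $Q\phi^a$ are allowed if they vanish at $t=0$, and we call $Q$ minimal if the linear terms vanish there as well. On forms, $d$ preserves parity, and
$$
i_Q(\alpha\beta)=(i_Q\alpha)\beta+(-1)^{k+|\alpha|}\alpha\, i_Q\beta
$$
for a $k$-form $\alpha$ of parity $|\alpha|$.

\begin{definition}
Let $\omega$ be a non-degenerate cyclic 2-form with constant coefficients. A \emph{potential} for $Q$ is a cyclic 0-form $S$ with $i_Q\omega=dS$.
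\end{definition}

If a potential exists then $L_Q\omega=0$, so the products $r_k$ are cyclic for the pairing given by $\omega$. Contraction with the Euler field shows that $S$ is the generating function of the amplitudes $\langle\,\cdot\,,r_k(\ldots)\rangle$, weighted by $1/(k+1)$. We obtain $\Weff$ from $S$ by setting the odd coordinates to zero and letting the even ones commute.

Matrices are elements of graded tensor products $B\otimes\Hom(U,U')$, and their parity is the total one. A \emph{generic} even (odd) matrix in a space $L$ is $\sum_a\phi^aE_a$, where the $E_a$ are a homogeneous basis of $L$ and the $\phi^a$ are free generators that make the sum even (odd). Supertraces take values in cyclic forms. For a Laurent series $f$ in $s^{-1}$, let $f_+$ be its polynomial part, $f_-=f-f_+$, and $\Res f$ the coefficient of $s^{-1}$. We set $\tau=\Res\circ\str$, so that $\tau(f_+g_+)=\tau(f_-g_-)=0$.

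\vspace{0.2cm}

Our algebras depend on the following data.
\begin{itemize}
\item The polynomial $W(s)=s^n+\sum_{j<n}t_js^j$ with $n\geq2$. Its primitive with $V(0)=0$ is denoted $V$.
\item A space $U$ with a nilpotent operator $X_0$ whose Jordan blocks have sizes $k_a\leq n/2$. Each block is even or odd and has a basis $e_{a,j}=X_0^je_{a,0}$, $0\leq j<k_a$.
\item A space $M$ with an odd involution $\sigma$. We require $M=0$ unless $n=2m$ is even.
\end{itemize}

There is also a \emph{twisted} case, which will describe the D series. Here $n=2m$, $W(s)=W(-s)$, and there is one more modulus $\lambda$. The blocks of $U$ come in pairs $a,\bar a$ of equal size and opposite parity, and $U$ and $M$ carry an odd involution $\gamma$ with
$$
\gamma e_{a,j}=(-1)^je_{\bar a,j}\,,\qquad \gamma\sigma=(-1)^{m+1}\sigma\gamma\,.
$$
Let $\Gamma$ be $\gamma$ combined with the substitution $s\mapsto-s$, and put $\kappa=\lambda\gamma/(2s)$. If an odd polynomial matrix $A$ anticommutes with $\Gamma$, then
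\begin{equation}\label{kappa}
[\kappa,A]=\lambda\gamma\,\frac{A(s)-A(-s)}{2s}
\end{equation}
is again polynomial. In the untwisted case $\lambda=\kappa=0$ and all conditions involving $\gamma$ are dropped.

\subsection{Square roots}

Let $v_1,\ldots,v_m$ be generic even matrices in $\End(M)$, subject to $\sigma v_j=-v_j\sigma$ and, in the twisted case, to $\gamma v_j=(-1)^jv_j\gamma$. With $h=(W/s^{2m})^{1/4}=1+O(s^{-1})$ we define
\begin{equation}\label{Phi}
v=h^{-1}\sum_{j=1}^mv_js^{-j}\,,\quad \Lambda=\sigma s^mh^2\,,\quad
\Phi=\Lambda\big(v+\sqrt{1+v^2}\,\big)^2\,,\quad P=\Phi_+\,.
\end{equation}
Write $r=\sqrt{1+v^2}$ and $g=r-v=\exp(-\arsinh v)$. Then $\Phi=g\Lambda g^{-1}$, hence $\Phi^2=W$ and
\begin{equation}\label{Psquare}
P^2+[\Phi_-,P]_+=W\,.
\end{equation}
In the twisted case $v$ commutes and $\Phi$ anticommutes with $\Gamma$.

The part of $\sigma\Phi$ that anticommutes with $\sigma$ is $2s^mh^2vr$. Its coefficient of $s^{m-j}$ is $2v_j$ plus a polynomial in $v_1,\ldots,v_{j-1}$. So the $v_j$ are polynomials in the coefficients of $P$. Note also that $v_m$ enters $P$ only through the term $2\sigma v_m$ of $P(0)$.

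\begin{lemma}\label{roots}
Let
$$
\omega_M=\sum_{i+j=m+1}\str(\sigma\,dv_i\,dv_j)\,,\qquad S_M=\tau\big(\tfrac12\Phi_-P+W\arsinh v\big)\,.
$$
Then $dS_M=\tau(\Phi_-dP)$. Moreover, let $\Psi=O(s^{-1})$ be an odd matrix in $\End(M)$, anticommuting with $\Gamma$ in the twisted case. Then one can define $Qv_j$ such that
$$
QP=[\Psi,P]_+\,,\qquad i_Q\omega_M=\tau(\Psi\,dP)\,.
$$
\end{lemma}

\begin{proof}
Put $\Theta=dg\,g^{-1}$, so that $d\Phi=[\Theta,\Phi]$. As $\Phi$ is odd,
$$
\tau(\Phi\,d\Phi)=-2\tau(W\Theta)=2\,d\tau(W\arsinh v)\,.
$$
On the other hand $\tau(\Phi\,d\Phi)=\tau(\Phi_-dP)+\tau(P\,d\Phi_-)$, while $d\tau(\Phi_-P)=\tau(\Phi_-dP)-\tau(P\,d\Phi_-)$. Adding the last two equations gives the first claim.

If an even $A$ anticommutes with $\Lambda$, then $\tau(\Lambda A)=0$. Therefore
$$
\tau(\Lambda g^{-1}dg)=\tau\big(\Lambda(r+v)(dr-dv)\big)=\tfrac12d\tau(\Lambda r^2)-\tau(\Lambda v\,dv)\,.
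$$
Applying $d$ we find that the $v_j$ are Darboux coordinates:
\begin{equation}\label{darboux}
\tau(\Phi\,\Theta^2)=\tau(\Lambda\,dv\,dv)=\omega_M\,.
\end{equation}
The first equality holds for any even series $v=O(s^{-1})$ anticommuting with $\sigma$.

Adjoin an odd, graded central parameter $\delta$ with $\delta^2=0$. The matrix
$$
\Phi'=(1+\delta\Psi)\Phi(1-\delta\Psi)=\Phi+\delta[\Psi,\Phi]
$$
squares to $W$. Hence $Y=\Lambda^{-1}\Phi'=1+O(s^{-1})$ satisfies $\sigma Y\sigma=Y^{-1}$. So $v+\delta\dot v:=\sinh(\frac12\log Y)$ anticommutes with $\sigma$, and it commutes with $\Gamma$ in the twisted case. Define $Qv_j$ as the coefficient of $s^{-j}$ in $h\dot v$. Then $Qv-\dot v=O(s^{-m-1})$, which affects neither $QP$ nor $i_Q\tau(\Lambda\,dv\,dv)$. We may thus compute with $\dot v$, and we get $QP=[\Psi,\Phi]_+=[\Psi,P]_+$.

Let $\dot g$ be the induced variation of $g$ and $Z=\dot gg^{-1}$. By~\eqref{darboux},
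$$
i_Q\omega_M=-\tau(\Phi Z\Theta)+\tau(\Phi\Theta Z)=\tau(Z\,d\Phi)\,.
$$
Since $[Z,\Phi]=[\Psi,\Phi]$ and $d\Phi=[\Theta,\Phi]$, this equals $\tau(\Psi\,d\Phi)=\tau(\Psi\,dP)$.
\end{proof}

\subsection{The matrix model}

Next we add generic even matrices $X-X_0$ in $\End(U)$ and $c$ in $\Hom(U,M)$, and generic odd matrices $\xi$ in $\End(U)$ and $b$ in $\Hom(M,U)$. In the twisted case all four are required to anticommute with $\gamma$. With $\rho=(s-X)^{-1}=\sum_{j\geq0}X^js^{-j-1}$ we set
\begin{equation}\label{Q}
\begin{aligned}
QX&=X\xi-\xi X+bc+\lambda\gamma\,, & Qb&=-\xi b-\Res(\rho bP)\,,\\
Q\xi&=W(X)-\xi^2+\Res(\rho bPc\rho)\,,\quad & Qc&=c\xi-\Res(Pc\rho)\,,
\end{aligned}
\end{equation}
and we define $Qv_j$ by Lemma~\ref{roots} with $\Psi=\Phi_-+c\rho b-\kappa$. In the twisted case $\rho$ and $\Psi$ anticommute with $\Gamma$, and the right-hand sides of~\eqref{Q} commute with $\gamma$. So $Q$ respects the constraints.

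Let $\Pi U$ be $U$ with reversed parity, and let $\pi$ denote the odd identification in either direction. We let $\gamma$ act on $\Pi U$ as $\pi\gamma\pi$. On $N=M\oplus U\oplus\Pi U$ consider the odd polynomial matrix
\begin{equation}\label{cD}
\cD=\begin{pmatrix}P&c'&c\pi\\ b&\xi&(s-X)\pi\\ \pi b'&\pi E&-\pi\xi\pi\end{pmatrix},
\qquad
\begin{aligned}
b'&=-(\rho bP)_+\,,\\ c'&=-(Pc\rho)_+\,,\\ E&=\big(\rho(W-bc')\big)_+\,.
\end{aligned}
\end{equation}
In the twisted case it anticommutes with $\Gamma$.

\begin{proposition}\label{matrix}
We have $Q^2=0$ and
\begin{equation}\label{MC}
Q\cD+\cD^2+[\kappa,\cD]=W\,.
\end{equation}
Furthermore $i_Q\widetilde\omega=dS$, where $\widetilde\omega=\str(d\xi\,dX)-\str(db\,dc)+\omega_M$ and
\begin{equation}\label{S}
\boxed{\begin{aligned}
S={}&\str\big(V(X)-\xi^2X+\xi(bc+\lambda\gamma)\big)\\
&+\tau\big(\tfrac12\Phi_-\Phi_++W\arsinh v+(c\rho b-\kappa)\Phi_+\big)\,.
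\end{aligned}}
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be the difference of the two sides of~\eqref{MC}, a polynomial in $s$. For polynomial $f$ one has
$$
(s-X)(\rho f)_+=f-\Res(\rho f)\,,\qquad (f\rho)_+(s-X)=f-\Res(f\rho)\,.
$$
Together with~\eqref{kappa}, \eqref{Psquare} and~\eqref{Q} this gives
\begin{align*}
R_{11}&=QP+P^2-[c\rho b,P]_++[\kappa,P]-W=0\,,\\
R_{13}&=\big(Qc+Pc+c'(s-X)-c\xi\big)\pi=0\,,\\
R_{21}&=Qb+bP+\xi b+(s-X)b'=0\,,\\
R_{22}&=Q\xi+bc'+\xi^2+(s-X)E-W=0\,,\\
R_{23}&=\big(-QX+bc+X\xi-\xi X+\lambda\gamma\big)\pi=0\,.
\end{align*}
Since $\kappa^2$ is central, we have the Bianchi identity $Q^2\cD=QR+[\cD+\kappa,R]$. Its block $(2,3)$ reads $-(Q^2X)\pi=(s-X)\pi R_{33}$. The left-hand side is independent of $s$ and $s-X$ is monic, so $R_{33}=0$ and $Q^2X=0$. The blocks $(2,1)$, $(1,3)$ and $(2,2)$, taken in this order, then read
$$
Q^2b=(s-X)\pi R_{31}\,,\quad (Q^2c)\pi=-R_{12}(s-X)\pi\,,\quad Q^2\xi=(s-X)\pi R_{32}\,,
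$$
and each time both sides vanish for the same reason. Thus $R=0$. It follows that $Q^2P=0$, and hence $Q^2v_j=0$.

Finally, $d\rho=\rho\,dX\rho$ and Lemma~\ref{roots} give
\begin{align*}
dS={}&\str\big((W(X)-\xi^2+\Res\rho bPc\rho)\,dX\big)+\str\big(d\xi\,(X\xi-\xi X+bc+\lambda\gamma)\big)\\
&+\str\big((\xi b+\Res\rho bP)\,dc\big)+\str\big(db\,(\Res Pc\rho-c\xi)\big)+\tau(\Psi\,dP)\\
={}&\str(Q\xi\,dX+d\xi\,QX)-\str(Qb\,dc+db\,Qc)+i_Q\omega_M=i_Q\widetilde\omega\,.\qedhere
\end{align*}
\end{proof}

\subsection{Reduction to a slice}

The model just constructed is not minimal, because $QX$ contains $[X_0,\xi]$. Let $\fz\subset\End(U)$ be the centraliser of $X_0$. Let $\fc$ be spanned by the matrix units
$$
e_{a',k_{a'}-1}\longmapsto e_{a,j}\,,\qquad 0\leq j<\min(k_a,k_{a'})\,.
$$
Up to signs, these are dual under the supertrace to the basis of $\fz$ determined by $e_{a,0}\mapsto e_{a',k_{a'}-1-j}$. Since $\fz$ is the annihilator of $[X_0,\End(U)]$, we get
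$$
\End(U)=\fc\oplus[X_0,\End(U)]=\fz\oplus\fc^\perp\,.
$$
All four summands are stable under conjugation by $\gamma$.

Let $G:\End(U)\to\fc^\perp$ vanish on $\fc$ and invert $\ad_{X_0}$ on $[X_0,\End(U)]$. Give $e_{a,j}$ the weight $j-(k_a-1)/2$. Then $G$ has weight $-1$ and $\fc$ has weights $\leq0$. Hence $G\ad_u$ is nilpotent for every matrix $u$ with values in $\fc$.

\begin{proposition}\label{slice}
Let $u$ be a generic even matrix in $\fc$ and $p$ a generic odd matrix in $\fz$, both anticommuting with $\gamma$ in the twisted case. After the substitution
\begin{equation}\label{subst}
X=X_0+u\,,\qquad \xi=(1+G\ad_u)^{-1}\big(p-G(bc+\lambda\gamma)\big)\,,
\end{equation}
$Q$ induces a strictly unital $\Ainf$-structure in the variables $(u,p,b,c,v_j)$. It satisfies~\eqref{MC}, and $S$ is its potential for the constant non-degenerate form
\begin{equation}\label{omega}
\omega=\str(dp\,du)-\str(db\,dc)+\sum_{i+j=m+1}\str(\sigma\,dv_i\,dv_j)\,.
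\end{equation}
\end{proposition}

\begin{proof}
The entries of $G(X-X_0)$ and $G(QX)$ generate an ideal which is $Q$-stable, because $Q^2=0$. The first relation says that $u=X-X_0$ lies in $\fc$. If $p$ is the $\fz$-component of $\xi$, the second reads $\xi-p+G([u,\xi]+bc+\lambda\gamma)=0$. So the quotient is the free algebra described by~\eqref{subst}, and all identities of Proposition~\ref{matrix} descend to it. As $\xi-p$ lies in $\fc^\perp$, the form $\widetilde\omega$ becomes~\eqref{omega}.

Consider the untwisted case. The first two terms of $\omega$ are non-degenerate. For the third, write $M=\C^l\otimes\C^{1|1}$ and $v_j=f_j\varepsilon+\sigma\eta_j$, with $\varepsilon=\operatorname{diag}(1,-1)$ and $l\times l$ matrices $f_j,\eta_j$. It then equals $4\sum_{i+j=m+1}\tr(d\eta_i\,df_j)$, which is non-degenerate. The twisted variables form the fixed space of the linear involution
\begin{equation}\label{inv}
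(u,p,b,c)\longmapsto-\gamma(u,p,b,c)\gamma\,,\qquad v_j\longmapsto(-1)^j\gamma v_j\gamma\,.
\end{equation}
It preserves $\omega$, since $\str(\gamma A\gamma)=\str A$ for odd $A$. Hence $\omega$ is non-degenerate on the fixed space.

For unitality, let $\eta$ be an odd coordinate along the direction $p\mapsto p+\eta$, $v_m\mapsto v_m+\sigma\eta/2$. This shift adds $\eta$ to $P$. It also adds $\eta$ to $\xi$, because $[u,\eta]$ has values in $\fc$, and it leaves $b',c',E$ unchanged. So $\cD=\eta+\cD^\circ$ with $\cD^\circ$ free of $\eta$. Define a derivation by $Q'\eta=-\eta^2$ and $Q'\phi=-[\eta,\phi]$ for the other coordinates $\phi$. By~\eqref{MC}, $(Q-Q')\cD$ is free of $\eta$. The variables $u,p,b,c$ are linear in the entries of $\cD$, and the $v_j$ are recovered from $P$ by the triangular system above. Therefore $Q-Q'$ sends every coordinate to an expression free of $\eta$, which is the condition for a strict unit.
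\end{proof}

\section{Application to Landau-Ginzburg models}\label{LG}

Let $W_t$ be a deformation of a potential $W_0$, and let $D$ be a matrix factorisation of $W_0$. The bulk moduli turn $\End(D)$ into a curved DG algebra, cf.~\cite{CK}. An $\Ainf$-morphism from $(H,Q)$ to this algebra is an odd matrix $\cD$ over $B$ with constant term $D$ and $Q\cD+\cD^2=W_t$.

\begin{definition}
A \emph{cyclic minimal model} of $D$ for $W_t$ is a minimal $Q$, cyclic for a constant non-degenerate form $\omega$, together with such a morphism that is a quasi-isomorphism at $t=0$. If $W_t$ is quasi-homogeneous and $D$ is graded, the model is \emph{homogeneous} if the coordinates have weights (R-charges) for which $Q$, $\cD$ and $\omega$ are homogeneous.
\end{definition}

\subsection{The topological metric and uniqueness}

Let $W_0$ be any potential whose only critical point is the origin, with $W_0(0)=0$. Let $D$ be non-contractible and $A=\End(D)$. We use the following known results.
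\begin{enumerate}
\item[(a)] $D$ split-generates the category of matrix factorisations \cite{Tak}. By \cite{Dyck} and Morita invariance, the Hochschild cohomology $HH^\bullet(A,A)$ is therefore the Jacobi ring $\Jac(W_0)$, which is even and acts by multiplication.
\item[(b)] For every $f$ with $f(0)\neq0$, the pairing $\langle f\,\cdot\,,\,\cdot\,\rangle_{\text{LG}}$ is non-degenerate and is induced by a cyclic cocycle of $A$ \cite{Shk}.
\item[(c)] The cyclic cohomology of $A$ is isomorphic to the $L_Q$-cohomology of closed 2-forms. A cocycle $f$ with $Qf=\sum_i[f_i,g_i]$ corresponds to $\sum_idf_i\,dg_i$. Each non-degenerate class determines a cyclic minimal model up to isomorphism, and all of them arise in this way \cite{KS,C}.
\end{enumerate}
The next proposition is a short consequence. Its first part explains why the topological metric was recovered in all the examples of \cite{C}.

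\begin{proposition}\label{unique}
\begin{enumerate}
\item[(i)] At $t=0$, the pairings of the cyclic minimal models of $D$ are exactly the $\langle f\,\cdot\,,\,\cdot\,\rangle_{\text{LG}}$ with $f(0)\neq0$.
\item[(ii)] Let $W_t$ be quasi-homogeneous, with variables and moduli of positive weight, and let $D$ be graded. Then the pairing of a homogeneous cyclic minimal model is a constant multiple of $\langle\,\cdot\,,\,\cdot\,\rangle_{\text{LG}}$. Two such models with the same constant are related by an $\Ainf$-isomorphism over $\C[[t]]$ that preserves $\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
These pairings occur by (b) and (c). Any cyclic minimal model gives a quasi-isomorphism of bimodules from $A$ to a shift of its dual $A^*$. Two of these differ by an invertible element of $HH^\bullet(A,A)$, so (i) follows from (a).

If $\langle f\,\cdot\,,\,\cdot\,\rangle_{\text{LG}}$ is homogeneous, it equals its component $f(0)\langle\,\cdot\,,\,\cdot\,\rangle_{\text{LG}}$. A morphism that is a quasi-isomorphism at $t=0$ has a homotopy inverse \cite[Ch.~4]{FOOO}. The inverse is built by solving linear equations order by order, so it can be taken homogeneous. Two homogeneous models are therefore isomorphic. This leaves one $Q$ and two invariant symplectic forms $\omega,\omega'$ of equal weight, whose constant terms agree at $t=0$.

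At $t=0$, Connes' spectral sequence computes cyclic cohomology from $HH^\bullet(A,A^*)[[\hbar]]$. The Hochschild differential has half the weight of $W_0$ and Connes' operator has the opposite weight, so $\hbar$ has the weight of $W_0$. By (a), $HH^\bullet(A,A^*)$ is freely generated over $\Jac(W_0)$ by the class of $\omega$. Hence there is no class of lower weight than $\omega$. The classes of the same weight are its multiples, and they are detected by their constant terms. The moduli have positive weight, so induction on the order in $t$ gives $\omega'-\omega=L_Qd\alpha$, where we may take $\alpha$ to have tensor degree at least two.

We conclude with Moser's argument. Put $\omega_\theta=\omega+\theta(\omega'-\omega)$ and define a derivation $Y_\theta$ by $i_{Y_\theta}\omega_\theta=-\alpha$. Then $[Q,Y_\theta]$ commutes with $Q$ and satisfies $L_{[Q,Y_\theta]}\omega_\theta=\omega-\omega'$. It is at least quadratic at $t=0$, so its formal flow exists. This flow preserves $Q$ and identifies $\omega'$ with $\omega$.
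\end{proof}

\subsection{The A and D series}

At the origin, with $t=0$ and $\rho_0=(s-X_0)^{-1}$, the matrix~\eqref{cD} is
$$
D=\begin{pmatrix}s^m\sigma&0&0\\0&0&(s-X_0)\pi\\0&\pi s^n\rho_0&0\end{pmatrix},\qquad D^2=s^n\,.
$$
Write $D_k$ for the factorisation $(s^k,s^{n-k})$. A Jordan block of size $k$ contributes $D_k$ or its shift $D_{n-k}$, according to its parity, plus contractible summands. The space $M$ contributes copies of $D_m$. So every brane of type A is of this form, already with $M=0$.

In the twisted case we put $x=s^2$ and regard $N[s,y,z]$ as a free $\C[x,y,z]$-module. The operator $\iota=\frac1{2s}(\gamma-\Gamma)$ preserves it, and we define
$$
\widehat\cD=\cD+\lambda\iota+(z+ys)\Gamma=(\cD+\kappa)+\Big(z+ys-\frac{\lambda}{2s}\Big)\Gamma\,.
$$
The two summands on the right anticommute, and the second squares to $z^2-(ys-\frac\lambda{2s})^2$. As $\kappa^2=\lambda^2/(4s^2)$, equation~\eqref{MC} becomes
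\begin{equation}\label{MCD}
Q\widehat\cD+\widehat\cD^2=W-xy^2+z^2+\lambda y=W_{\text D}\,.
\end{equation}
The constant term of $\widehat\cD$ is the brane $\widehat D=D+(z+ys)\Gamma$. The following lemma is a relative version of the relation between quadrics and Clifford algebras \cite{BEH}.

\begin{lemma}\label{Dtype}
Let $m\geq3$, and let $\End(D)^\Gamma$ consist of the $A\in\End(D)$ with $[\Gamma,A]=0$. The inclusion $\End(D)^\Gamma\to\End(\widehat D)$ is a quasi-isomorphism. Every matrix factorisation of $x^m-xy^2+z^2$ is homotopy equivalent to some $\widehat D$.
\end{lemma}

\begin{proof}
On $\End_{\C[x]}(N[s])$ the odd derivations $\partial_1=[s\Gamma,\,\cdot\,]$ and $\partial_2=\frac12[\Gamma,\,\cdot\,]$ anticommute and square to zero. Their common kernel is $\End(D)^\Gamma$. One checks that $\partial_1\iota=\partial_2\Gamma=1$ and $\partial_2\iota=\partial_1\Gamma=0$. Hence every element is uniquely of the form $A_0+\iota A_1+\Gamma A_2+\iota\Gamma A_3$ with $A_i\in\End(D)^\Gamma$.

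The differential of $\End(\widehat D)$ is $[D,\,\cdot\,]+y\partial_1+2z\partial_2$. The first term preserves the degree in $(y,z)$. The rest raises it by one and is the Koszul differential of $(y,2z)$, whose cohomology is $\End(D)^\Gamma$ in degree zero. So any cocycle of the quotient complex $\End(\widehat D)/\End(D)^\Gamma$ is exact, by descending induction on its top degree. This proves the first claim.

By the McKay correspondence there are $m+1$ indecomposable non-contractible factorisations \cite{Yoshino}. (Completing at the origin does not change morphisms up to homotopy.) We have $m+1$ candidates. These are a single pair of Jordan blocks of size $k=1,\ldots,m-1$, and the two \emph{spinor branes} with $U=0$, $M=\C^{1|1}$ and the two admissible choices $\pm\sigma$.

By the first claim, morphisms between them are the $\Gamma$-invariant morphisms between the underlying branes of type A. These are $D_k\oplus D_{2m-k}$, with $\Gamma$ exchanging the two non-isomorphic summands, and $D_m$. In each case the invariant even endomorphisms form a local ring, so the candidates are indecomposable. The underlying branes distinguish all of them except the two spinor branes. The constant term of a closed even invariant morphism between the latter commutes with $\gamma$, so it is a scalar. It also anticommutes with $\sigma$, so it vanishes, and the morphism is not invertible.
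\end{proof}

\begin{theorem}\label{main}
For every brane of $s^n$ or of $x^m-xy^2+z^2$, the potential~\eqref{S} with the substitutions~\eqref{Phi} and~\eqref{subst}, together with the form~\eqref{omega}, is a strictly unital cyclic minimal model for $W_{\text A}$ or $W_{\text D}$, respectively. Its pairing is the topological metric up to a constant independent of the brane. Its products are polynomial in the bulk moduli, and $r_k=0$ for $k>n$, where $n=2m$ in type D. Up to isomorphism and normalisation it is the only homogeneous cyclic minimal model.
\end{theorem}

\begin{proof}
By Proposition~\ref{slice} and~\eqref{MCD}, we have a cyclic unital $\Ainf$-algebra and a morphism $\cD$ or $\widehat\cD$. It remains to study the linear part $\cD_1$ of $\cD$ at $t=0$. We start with the untwisted case, allowing $M\neq0$.

Suppose that $\cD_1=DA-AD$ for some values of the variables. We show that these values vanish. Below, $A'$ and $A''$ denote polynomial matrices, and we use that $\rho_0$ has a pole of order at most $n/2$.
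\begin{itemize}
\item Block $(1,1)$ says that $2\sigma\sum_jv_js^{m-j}$ is divisible by $s^m$. So all $v_j$ vanish.
\item Block $(2,1)$ says $b=(s-X_0)A'+A''s^m$. So $b=\Res(\rho_0b)=0$. In the same way block $(1,3)$ gives $c=0$.
\item Block $(2,2)$ says $p=(s-X_0)A'+A''s^n\rho_0$. So $p=\Res(\rho_0p)=0$.
\item Block $(2,3)$ says $u=(s-X_0)A'+A''(s-X_0)$. For every $\zeta\in\fz$ we get $\str(\zeta u)=\tau(\zeta\rho_0u)=0$. So $u=0$.
\end{itemize}
Thus $\cD_1$ is injective modulo exact elements. The terms of order zero and one in~\eqref{MC} now show that $Q$ has no constant or linear terms at $t=0$, and that $\cD_1$ takes closed values. For $k,l\leq n/2$ the cohomology of $\Hom(D_k,D_l)$ has total dimension $2\min(k,l)$, see \cite[Example~3]{C}. Summed over all pairs of summands of $D$, this equals the number of our variables. Hence $\cD_1$ is a quasi-isomorphism.

The map $\cD_1$ intertwines~\eqref{inv} with $A\mapsto-\Gamma A\Gamma$. It therefore restricts to a quasi-isomorphism from the twisted variables to $\End(D)^\Gamma$, and Lemma~\ref{Dtype} settles type D.

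For homogeneity, give $s$ weight 1 and $M$ weight 0, and keep the weights of the $e_{a,j}$. Assign weights to the coordinates and moduli such that
$$
X,\ \xi,\ b,\ c,\ v,\ W,\ \lambda\quad\text{have total weights}\quad 1,\ \tfrac n2,\ \tfrac{m+1}2,\ \tfrac{m+1}2,\ 0,\ n,\ m+1\,.
$$
Then $\omega$ is homogeneous and $S$ has weight $n+1$. Every coordinate has weight at least 1, because $k_a\leq n/2$. So $S$ is a polynomial whose words have length at most $n+1$. After shifting the weights of $U$ and $\Pi U$ by constants, $\cD$ and $\widehat\cD$ are homogeneous as well. The remaining claims follow from Proposition~\ref{unique}. The constant is the same for any two branes because the theorem also applies to their direct sum.
\end{proof}

In type A the inhomogeneous models can be described too. If $M=0$, then $Q$, $S$ and $\cD$ are affine linear in $W$, and Propositions~\ref{matrix} and~\ref{slice} do not use that $W$ is monic. Since $X_0$ is nilpotent, they extend to power series $W$.

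\begin{theorem}\label{all}
Let $D$ be a brane of $s^n$, presented with $M=0$. Up to isomorphism, its cyclic minimal models at $t=0$ are exactly those given by
$$
S=\str\big(V(X)-\xi^2X\big)\,,\quad \omega=\str(dp\,du)\,,\quad X=X_0+u\,,\quad \xi=(1+G\ad_u)^{-1}p\,,
$$
where $V$ is a power series that vanishes to order exactly $n+1$.
\end{theorem}

\begin{proof}
Consider the matrix model~\eqref{Q} in the variables $(X,\xi)$ with $W=s^n$. Its linear differential is $\ad_{X_0}$, so it is quasi-isomorphic to its slice and hence to $\End(D)$. For $Y\in s\C[[s]]$ we have $QY(X)=[Y(X),\xi]$. Thus $\str Y(X)$ is a cyclic cocycle, and by (c) it corresponds to $\str(d\xi\,dY(X))$ up to an overall sign.

We claim that every even class is of this form. First let $U=\C$, and write $Q=Q_0+X^n\partial_\xi$, where $Q_0$ preserves the number of letters $X$. The cyclic words with $k\geq1$ letters $X$ are the $\Z_k$-coinvariants of a tensor product of $k$ copies of $\C[[\xi]]$, one for each gap. On a gap, $Q_0$ sends $\xi^j$ to $\xi^{j+1}$ for odd $j$ and to zero for even $j$. So the $Q_0$-cohomology is spanned by $X^k$. Without letters $X$ there are no non-constant even cyclic words. The claim follows by subtracting multiples of $X^k$ and $Q$-exact terms for increasing $k$.

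For general $U\neq0$, restriction from $U\oplus\C$ to either summand is an isomorphism on cyclic cohomology, by (a) and Morita invariance. Both restrictions send $\str Y(X)$ to $\str Y(X)$. This proves the claim.

By Proposition~\ref{unique}(i), only even classes can be non-degenerate. The constant part of $\str(d\xi\,dY(X))$ on the slice is $\str(Y'(X_0)\,dp\,du)$, which is non-degenerate iff $Y'(0)\neq0$. In that case we take $Y(X)$ as a new variable. Its base point $Y(X_0)$ is conjugate to $X_0$, the 2-form becomes the standard one, and $Q$ keeps its shape with $W=(Y^{-1})^n$, where $Y^{-1}$ is the compositional inverse. Every series $W$ of order $n$ arises in this way. Now apply Proposition~\ref{slice} and (c).
\end{proof}

\subsection{Effective superpotentials}

\begin{corollary}\label{corHLL}
For the brane $\bigoplus_aD_{k_a}$ with $k_a\leq n/2$, let
$$
J_{aa'}(s)=\delta_{aa'}s^{k_a}-\sum_{j<\min(k_a,k_{a'})}u_{aa',j}\,s^j\,.
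$$
The $u_{aa',j}$ are the even linear coordinates of the model of Theorem~\ref{main}, and for all bulk moduli
$$
\Weff=-\Res\Big(W_{\text A}\,\log\frac{\det J(s)}{s^{\sum_ak_a}}\Big)\,.
$$
\end{corollary}

\begin{proof}
Take $M=0$ and $U$ even. The coordinates in $p$ are then odd, so $\Weff=\tr V(X)=-\Res\big(W\log\det(1-X/s)\big)$. Let $s$ act on $U$ by $X$. This module is generated by the $e_{a,0}$, and the columns of $J$ are relations among them. Since $\det J$ is monic of degree $\dim U$, the module is the cokernel of $J$. Hence $\det J=\det(s-X)$.
\end{proof}

This is~\eqref{HLL}, normalised to vanish at $u=0$.

\vspace{0.2cm}

\noindent\textbf{Example 1: the brane $(s^2,s^3)$. } For $W=s^5$ and $J=s^2-u_1s-u_2$ we find
$$
\Weff=\tfrac16u_1^6+u_1^4u_2+\tfrac32u_1^2u_2^2+\tfrac13u_2^3\,.
$$
This agrees with the result of \cite[section~3.2]{C} after the field redefinition given there.

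\vspace{0.2cm}

\noindent\textbf{Example 2: the smallest brane of type D. } Let $U=\C^{1|1}$ and $M=0$. The even coordinates are those in $X=u\varepsilon$ and $\xi=p\,\varepsilon\gamma$, and
\begin{equation}\label{vector}
\tfrac12\Weff=V(u)+up^2+\lambda p\,.
\end{equation}

\vspace{0.2cm}

\noindent\textbf{Example 3: spinor branes. } Let $U=0$ and $M=\C^{1|1}$, with $\sigma=\pm\gamma$ for odd $m$ and $\sigma=\pm\mathrm i\gamma\varepsilon$ for even $m$. Keeping only even coordinates, $v=f\varepsilon$ with $f=h^{-1}\sum f_js^{-j}$, summed over odd $j\leq m$. Then $\Phi=\sigma(\psi+\chi\varepsilon)$, where
$$
\psi=\sqrt W\,(1+2f^2)\,,\qquad \chi=2\sqrt W\,f\sqrt{1+f^2}\,,
$$
and~\eqref{S} gives
$$
\Weff=\Res\big(\psi_-\chi_+-\chi_-\psi_++2W\arsinh f\big)\mp\lambda
\begin{cases}\chi_+(0)&m\text{ odd}\,,\\ \mathrm i\,\psi_+(0)&m\text{ even}\,.\end{cases}
$$

Triality provides an independent check. For $W=s^6$ one computes
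\begin{align*}
\Res(\psi_-\chi_+)&=12f_1f_3^2+4f_1^4f_3\,,\\
\Res(\chi_-\psi_+)&=3f_1f_3^2+\tfrac{19}4f_1^4f_3-\tfrac38f_1^7\,,\\
\Res(2W\arsinh f)&=-f_1f_3^2+\tfrac34f_1^4f_3-\tfrac5{56}f_1^7\,,
\end{align*}
and $\chi_+(0)=2f_3+f_1^3$. With $u=f_1$ and $p=2f_3$ this yields
$$
\tfrac12\Weff=\tfrac17u^7+up^2\mp\tfrac\lambda2(u^3+p)\,.
$$
This is~\eqref{vector} with the deformation $\lambda y$ replaced by $\mp\frac\lambda2(3x+y)$. That replacement is exactly the effect of the symmetry $(x,y)\mapsto\frac12\big(y-x,\mp(3x+y)\big)$ of $x^3-xy^2$.

\subsection*{Conclusion}

For the potentials~\eqref{AD}, all disk amplitudes of all branes are coefficients of the polynomial~\eqref{S}. No cocycle, transferred product or Darboux map has to be computed recursively, and in type A the same formula exhausts the cyclic minimal models. As in \cite{C}, amplitudes here mean the structure constants of a cyclic minimal model, and it is in this sense that we have proved~\eqref{HLL}. We have not examined the crossing and Cardy constraints of \cite{HLL1}. Proposition~\ref{unique} applies to isolated singularities in general, but the closed formula relies on a reduction to one variable. It does not cover the E-type or the non-simple singularities.

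\end{document}
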